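# Large Regulators of Number Fields

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper contains two theorems on the size of regulators. One produces number fields with provably large regulator in every signature of positive unit rank. The other concerns complex cubic and totally complex quartic fields, where we obtain regulators at least of the order of the fourth, respectively fifth, power of the logarithm of the discriminant. We describe the problem first.

Let $K$ be a number field of degree $n$, signature $(r_1,r_2)$ and unit rank $r=r_1+r_2-1$. Write $h_K$ for its class number, $R_K$ for its regulator and $D_K$ for the absolute value of its discriminant. In fixed degree the Brauer–Siegel theorem gives
$$h_KR_K=D_K^{1/2+o(1)}.$$
The regulator is expected to account for nearly all of this product in many cases. However, in no fixed degree is an infinite family of fields known with $R_K\ge D_K^{\delta}$ for some $\delta>0$. The bounds that can be proved are powers of $\log D_K$, and the problem is to make the exponent large.

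Call $K$ *primitive* if its only subfields are $\mathbb Q$ and $K$. By the work of Remak [10] and Silverman [12], refined in [2], primitive fields of a given degree satisfy
$$R_K\gg(\log D_K)^r.$$
Yamamoto [13] showed in 1971 that there are infinitely many real quadratic fields with
$$R_K\gg(\log D_K)^3.$$
He proved that each fixed prime which splits into principal ideals contributes a further factor $\log D_K$, and he constructed fields with two such primes. Reiter [9] made these bounds effective, and Park [8] obtained a density result for one prime. The exponent $4$ is sometimes quoted for real quadratic fields from Halter-Koch [4]. We have not verified that statement and do not use it.

Unit rank one occurs in two other signatures, those of the complex cubic and the totally complex quartic fields. In the cubic case the largest examples known to us have explicit units and regulators of order $(\log D)^2$, such as the orders of Levesque and Rhin studied by Adam [1]. In the quartic case one obtains the exponent $3$ by adjoining $\sqrt{-1}$ to Yamamoto's fields, but the large unit then comes from the quadratic subfield.

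Our results are the following.

**Theorem 1.** *Fix a signature $(r_1,r_2)$ of degree $n$ and unit rank $r\ge1$, and put*
$$k=n-2+\min(r_1,2).$$
*There are a constant $c>0$ and infinitely many number fields $K$ of this signature, each having a normal closure with Galois group $S_n$, such that*
$$R_K\ge c\,(\log D_K)^{r+k}.$$

If there are at least two real places, the exponent is $r+n$. In particular it is $2n-1$ for totally real fields, and for $n=2$ we recover Yamamoto's theorem. In the other two signatures of unit rank one, Theorem 1 gives only the exponent $3$. A different construction reaches $r+n$ there as well.

**Theorem 2** (Main Theorem). *There is a constant $c>0$ with the following properties.*

*(a) Infinitely many complex cubic fields satisfy $R_K\ge c\,(\log D_K)^4$.*

*(b) Infinitely many totally complex quartic fields without a quadratic subfield satisfy $R_K\ge c\,(\log D_K)^5$.*

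The fields of Theorem 2 are explicit. They are generated by roots of
$$x(x+3)(x-1)+3\cdot2^a(x^2+x+2)$$
and
$$x(x+2)(x+3)(x-1)+3\cdot2^a(x^2+x+2),$$
with $a$ in suitable residue classes modulo $4$. Both theorems are unconditional and concern maximal orders. We need no information about squarefree values of discriminants.

The paper is arranged as follows. In Chapter 1 we show that $k$ suitable prime ideals of bounded norm, whose classes generate a group of bounded order, force $R_K\gg(\log D_K)^{r+k}$. This is Yamamoto's principle, proved in arbitrary degree by the argument of Remak and Silverman. Our contribution is the construction of fields to which it applies.

In Chapter 2 we prove Theorem 1. We prescribe the values of a polynomial at several integers, as is done for units in [3]. This gives relations of the form $\mathfrak p_i^{a_i+1}\mathfrak p_{i+1}\sim1$. Yamamoto's construction has one such relation. We link them into a chain, so that each principal prime makes the next one principal, and we choose the exponents so as to control the signature.

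In Chapter 3 we prove the Main Theorem. Here the values $2,4,4,8$ of the Ramanujan–Nagell polynomial $x^2+x+2$ give relations among the primes above $2$ and $3$. The entries of the relation matrix grow with $a$, but its determinant is constant.

Our methods have clear limits. We do not improve the exponent for real quadratic fields, and we do not obtain an unbounded exponent in any fixed degree. For $n\ge5$ and $r_1\le1$ our exponent falls short of $r+n$ by $2-r_1$.

## 1. Regulators and Ideal Classes

This chapter provides the two general facts used in both constructions.

### 1.1 A lower bound for the regulator

Let $K$ have degree $n\ge2$. For each place $v$ let $\|\cdot\|_v$ be the absolute value normalised as in the product formula. For $\alpha\in K^\times$ put
$$H(\alpha)=\prod_v\max(1,\|\alpha\|_v).$$
The following inequality is classical (see [6], [12]).

**Lemma 1.1.** *If $K=\mathbb Q(\alpha)$, then $D_K\le n^nH(\alpha)^{2n-2}$.*

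**Proof:** Let $\mathfrak d$ be the denominator ideal of $\alpha$, and let $\tau$ run through the embeddings of $K$ into $\mathbb C$. The linearly independent elements $1,\alpha,\dots,\alpha^{n-1}$ lie in $\mathfrak d^{-(n-1)}$. Together with Hadamard's inequality this gives
$$D_K\,(\mathrm N\mathfrak d)^{-(2n-2)}\le\bigl|\det(\tau\alpha^j)\bigr|^2\le n^n\prod_\tau\max(1,|\tau\alpha|)^{2n-2}.$$
Since $H(\alpha)=\mathrm N\mathfrak d\,\prod_\tau\max(1,|\tau\alpha|)$, the claim follows. $\square$

Call a finite set $S$ of prime ideals of $K$ *admissible* if, above each rational prime, there is a prime ideal which is not in $S$. Let $h_S$ be the order of the subgroup of the class group generated by the classes of the elements of $S$.

**Proposition 1.2.** *Let $K$ be primitive with $D_K>n^n$, and let $S$ be an admissible set of $k\ge1$ prime ideals. Then*
$$h_SR_K\prod_{\mathfrak p\in S}\log\mathrm N\mathfrak p\ \ge\ \left(\frac{\log(D_K/n^n)}{(2n-2)(r+k)}\right)^{r+k}.$$

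**Proof:** Denote the left hand side by $V$. Fix an archimedean place $v_0$. For an $S$-unit $\alpha$ let
$$\lambda(\alpha)=(\log\|\alpha\|_v)_v\in\mathbb R^r\times\mathbb R^k,$$
where $v$ runs through the archimedean places other than $v_0$ and then through $S$.

The ordinary units map onto a lattice of covolume $R_K$ in $\mathbb R^r\times\{0\}$. The vectors $(m_{\mathfrak p})\in\mathbb Z^S$ for which $\prod\mathfrak p^{m_{\mathfrak p}}$ is principal form a subgroup of index $h_S$. Hence the image of $\lambda$ is a lattice of covolume $V$. By Minkowski's theorem there is an $S$-unit $\alpha$ such that $\lambda(\alpha)\ne0$ and every coordinate of $\lambda(\alpha)$ has absolute value at most $V^{1/(r+k)}$.

Since $S$ is admissible, the only rational $S$-units are $\pm1$. Thus $\alpha\notin\mathbb Q$, and so $\alpha$ generates $K$. The product formula gives
$$\log H(\alpha)=\frac12\sum_v\bigl|\log\|\alpha\|_v\bigr|\le\sum_{v\ne v_0}\bigl|\log\|\alpha\|_v\bigr|\le(r+k)V^{1/(r+k)}.$$
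Now apply Lemma 1.1. $\square$

### 1.2 Growth of the discriminant

To see that our polynomials define infinitely many fields we use the theorem on unit equations (Siegel, Mahler, Lang [5]). It states that if $U$ is a finitely generated subgroup of the multiplicative group of a number field and $b\ne0$, then the equation $u-u'=b$ has only finitely many solutions $u,u'\in U$.

**Lemma 1.3.** *Let $\mathcal F$ be an infinite set of monic irreducible polynomials of degree $n$ in $\mathbb Z[x]$. Suppose there are distinct algebraic integers $\omega,\omega'$ and an integer $B\ge1$ such that $f(\omega)f(\omega')$ divides a power of $B$ for every $f\in\mathcal F$. Then the discriminants of the fields defined by the elements of $\mathcal F$ tend to infinity in absolute value.*

**Proof:** Fix a number field $K$, and let $\theta\in K$ be a root of some $f\in\mathcal F$. The algebraic integers $\theta-\omega$ and $\theta-\omega'$ divide $f(\omega)$ and $f(\omega')$ respectively. They are therefore units away from $B$ in the fixed field $K(\omega,\omega')$, and their difference is fixed and non-zero. This leaves finitely many possibilities for $\theta$, and hence for $f$. The lemma now follows from Hermite's theorem that only finitely many number fields have bounded discriminant. $\square$

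## 2. Chains of Principal Prime Ideals

In this chapter we prove Theorem 1. The signature is fixed throughout, $k$ is as in the theorem, and $\sigma=(-1)^n$.

### 2.1 The choice of primes

**Lemma 2.1.** *There is a positive integer $M$ such that every monic $f\in\mathbb Z[x]$ of degree $n$ with*
$$f\equiv(x+1)^n+\sigma x\pmod M$$
*is irreducible with Galois group $S_n$.*

**Proof:** The substitution $x=-y-1$ turns $(x+1)^n+\sigma x$ into $\sigma(y^n-y-1)$. This polynomial is irreducible (Selmer [11]) and has Galois group $S_n$ (Osada [7]). By Chebotarev's theorem we can choose, for each cycle type, a prime modulo which it is squarefree with that factorisation type. Let $M$ be the product of these primes. Then the Galois group of $f$ meets every conjugacy class of $S_n$, and no proper subgroup does so. $\square$

Define integers $m$ and $s$ by
$$(m,s)=\begin{cases}(r_1-1,\ 2r_2+1)&\text{if }r_1\ge2,\\ (1,\ n-3+r_1)&\text{if }r_1\le1.\end{cases}$$
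In all cases $m\ge1$, the number $s$ is odd and positive, and $m+s=k$.

Given distinct primes $p_1,\dots,p_k$, define polynomials $g_1,\dots,g_m$ by
$$g_j(x)=x-p_j\quad\text{if }r_1\ge2,\qquad\qquad g_1(x)=x^2+2x+p_1\quad\text{if }r_1\le1.$$
Put
$$g=g_1\cdots g_m,\qquad z_i=p_ip_{i+1}\quad(m\le i<k),\qquad W(x)=g(x)\prod_{i=m}^{k-1}(x-z_i).$$
The degree of $W$ is $n$ if $r_1\ge1$ and $n-1$ if $r_1=0$. Let $L$ be the polynomial of degree at most $s-1$ which agrees with $x/g(x)$ at the $s$ points $z_i$.

**Lemma 2.2.** *The primes $p_1,\dots,p_k$ can be chosen coprime to $M$ and such that the following hold.*

*(a) $W\equiv(x+1)^{\deg W}\pmod M$.*

*(b) For $m\le i<k$ the prime $p_i$ divides $W'(z_i)$ exactly once.*

*(c) For $j\ne m$ the polynomial $g_m$ does not divide $x^n-\sigma x$ modulo $p_j$.*

*(d) The polynomial $L$ has degree $s-1$ and is positive on $\mathbb R$.*

**Proof:** We take all the primes from an interval $[X,(1+\varepsilon)X]$, where $\varepsilon<1/10$ is small and $X$ is large.

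We first show that (d) then holds automatically. Let $d=\deg g$ and suppose that $d\ge2$. Let $X\to\infty$ and $\varepsilon\to0$. The points $z_i/X^2$ tend to $1$. Since the roots of $g$ are $O(X)$, we have
$$\frac{X^{2d}y}{g(X^2y)}\longrightarrow y^{-\kappa},\qquad\kappa=d-1,$$
uniformly on the complex disc $|y-1|\le1/2$. The polynomial interpolating the left hand side at the points $z_i/X^2$ is $X^{2d-2}L(X^2y)$. By the contour integral formula for interpolation, it tends to the Taylor polynomial of degree $s-1$ of $y^{-\kappa}$ at $1$. This Taylor polynomial equals
$$\frac1{\Gamma(\kappa)}\int_0^\infty u^{\kappa-1}e^{-u}E\bigl(u(1-y)\bigr)\,du,\qquad\text{where }E(v)=\sum_{j=0}^{s-1}\frac{v^j}{j!}.$$

The polynomial $E$ is positive on $\mathbb R$. This is clear if $s=1$. Otherwise $E$ has even degree and attains its minimum at some $v\ne0$ with $E'(v)=0$, where $E(v)=v^{s-1}/(s-1)!>0$. So the Taylor polynomial is positive on $\mathbb R$ and has degree exactly $s-1$. These two properties together define an open condition, and (d) follows.

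If $d=1$, then $x/g(x)=1+p_1/g(x)$. The same argument, applied to $X^2/g(X^2y)\to y^{-1}$, shows that $L-1$ is positive of degree $s-1$. Again (d) follows.

Next we show that (b) is automatic. We have
$$W'(z_i)=g_1(z_i)\cdots g_m(z_i)\prod_{j\ne i}(z_i-z_j).$$
Exactly one of these factors is divisible by $p_i$.

- If $i>m$, it is $z_i-z_{i-1}=p_i(p_{i+1}-p_{i-1})$, and $0<|p_{i+1}-p_{i-1}|<p_i$.
- If $i=m$ and $r_1\ge2$, it is $g_m(z_m)=p_m(p_{m+1}-1)$, and $p_{m+1}-1$ is even and less than $2p_m$.
- If $i=m$ and $r_1\le1$, it is $g_1(z_1)=p_1(p_1p_2^2+2p_2+1)$, and $2p_2+1$ is odd and lies strictly between $p_1$ and $3p_1$.

In each case the factor is divisible by $p_i$ only once.

Now fix $\varepsilon$. To obtain (a) we impose the following congruences modulo $M$. If $r_1\ge2$ we require $p_1\equiv\dots\equiv p_m\equiv-1$, and if $r_1\le1$ we require $p_1\equiv1$. In both cases we require $p_{i+1}\equiv-p_i$ for $m\le i<k$, so that $z_i\equiv-1$. By the prime number theorem for arithmetic progressions, the number of primes in our interval in each of the classes $\pm1$ tends to infinity with $X$.

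Choose $p_m$ first. The resultant of $g_m$ and $x^n-\sigma x$ is non-zero, because the roots of $g_m$ have absolute value greater than $1$. It is $O(X^n)$, so it has a bounded number of prime factors in our interval. Choosing the remaining primes to avoid these gives (c). $\square$

From now on we fix primes as in Lemma 2.2.

### 2.2 A family of polynomials

Put
$$f_0(x)=(x+1)^{n-\deg W}\,W(x)+\sigma x.$$
This is a monic polynomial of degree $n$, congruent to $(x+1)^n+\sigma x$ modulo $M$.

By Lemma 2.2(b), the denominator $b_i$ of $z_i/W'(z_i)$ is prime to $p_i$. Choose $\nu\ge1$ such that $p_i^\nu\equiv1\pmod{Mb_i}$ for $m\le i<k$. For a vector $\mathbf a=(a_m,\dots,a_{k-1})$ of positive multiples of $\nu$ define
$$f_{\mathbf a}(x)=f_0(x)+\sigma\sum_{i=m}^{k-1}\frac{z_i\,(p_i^{a_i}-1)}{W'(z_i)}\cdot\frac{W(x)}{x-z_i}.$$
Then $f_{\mathbf a}$ is monic of degree $n$, has integer coefficients and is congruent to $f_0$ modulo $M$. By Lemma 2.1 it is irreducible with Galois group $S_n$. By construction,
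$$f_{\mathbf a}\equiv\sigma x\pmod g,\qquad f_{\mathbf a}(z_i)=\sigma\,p_i^{a_i+1}p_{i+1}\quad(m\le i<k).\tag{2.1}$$

**Lemma 2.3.** *For infinitely many $\mathbf a$ the polynomial $f_{\mathbf a}$ has exactly $r_1$ real roots.*

**Proof:** Apply Dirichlet's theorem on simultaneous approximation to the numbers $1/(\nu\log p_i)$. It gives a sequence of real numbers $T\to\infty$ and of vectors $\mathbf a$ such that $p_i^{a_i}/T\to1$ for every $i$. Write
$$f_{\mathbf a}=f_0+\sigma T\,gL_{\mathbf a}.$$
Then $\deg L_{\mathbf a}\le s-1$, and by Lagrange's formula $L_{\mathbf a}\to L$ along the sequence.

Suppose that $r_1\ge1$. The polynomials $\sigma f_{\mathbf a}/T$ tend to $gL$. By Lemma 2.2(d), the limit has degree $n-1$ and exactly $r_1-1$ real roots, all of them simple. Thus $n-1$ roots of $f_{\mathbf a}$ converge to the roots of $gL$, and eventually exactly $r_1-1$ of these are real. The remaining root tends to infinity. It is eventually real, being the only root that does so.

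Suppose that $r_1=0$. Then $n$ is even, $\sigma=1$, and $f_0$ is bounded below on $\mathbb R$. By Lemma 2.2(d), the polynomials $gL_{\mathbf a}$ are eventually bounded below on $\mathbb R$ by a fixed positive constant. Hence $f_{\mathbf a}$ is positive on $\mathbb R$ for large $T$. $\square$

### 2.3 The principal primes

Let $\theta$ be a root of $f_{\mathbf a}$ and let $K=\mathbb Q(\theta)$.

**Proposition 2.4.** *For $1\le j\le k$ there is exactly one prime ideal $\mathfrak p_j$ of $K$ which lies above $p_j$ and contains $\theta$. It is principal and has norm $p_j$. The set $\{\mathfrak p_1,\dots,\mathfrak p_k\}$ is admissible.*

**Proof:** Put $\beta_j=g_j(\theta)$ for $j\le m$ and $\beta_j=\theta-z_{j-1}$ for $j>m$. From (2.1) we get
$$|\mathrm N\beta_j|=|g_j(0)|=p_j\quad(j\le m),\qquad|\mathrm N\beta_{i+1}|=p_i^{a_i+1}p_{i+1}\quad(m\le i<k).$$

A prime ideal above $p_j$ divides $\beta_j$ if and only if it contains $\theta$. For $j>m$ this holds because $p_j\mid z_{j-1}$. For $j\le m$ it holds because $p_j\mid g_j(0)$ and, by (2.1), $\beta_j$ divides $\theta$. Since $p_j$ divides $\mathrm N\beta_j$ exactly once, there is exactly one such ideal $\mathfrak p_j$, and it has norm $p_j$.

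For $m\le i<k$, a prime above $p_i$ which divides $\theta-z_i$ contains $\theta$, so it equals $\mathfrak p_i$. Comparing norms we obtain
$$(\beta_j)=\mathfrak p_j\quad(j\le m),\qquad(\theta-z_i)=\mathfrak p_i^{a_i+1}\mathfrak p_{i+1}\quad(m\le i<k).\tag{2.2}$$
By induction every $\mathfrak p_j$ is principal.

It remains to show that $\mathfrak p_j$ is not the only prime above $p_j$. Suppose that it is, and that $j\ne m$. Then $\theta$ is nilpotent modulo $p_j$, so $f_{\mathbf a}\equiv x^n\pmod{p_j}$. By (2.1), $g_m$ then divides $x^n-\sigma x$ modulo $p_j$, contrary to Lemma 2.2(c).

If $\mathfrak p_m$ were the only prime above $p_m$, then $\mathfrak p_m^2$ would divide $p_m$ and hence $z_m$. By (2.2) it divides $\theta-z_m$. It would therefore divide $\theta$ and $g_m(\theta)$, contrary to $(g_m(\theta))=\mathfrak p_m$. $\square$

**Proof of Theorem 1:** Let $\mathbf a$ run through the vectors of Lemma 2.3. The resulting fields have the required signature. They are primitive, since their normal closures have Galois group $S_n$.

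By (2.1) the polynomials $f_{\mathbf a}$ are distinct, and Lemma 1.3 applies with $\omega$ a root of $g_m$, $\omega'=z_m$ and $B=p_1\cdots p_k$. Hence $D_K\to\infty$.

By Proposition 2.4 we may apply Proposition 1.2 to $S=\{\mathfrak p_1,\dots,\mathfrak p_k\}$, with $h_S=1$. The norms of these ideals do not depend on $\mathbf a$, so $R_K\gg(\log D_K)^{r+k}$. $\square$

## 3. Fields of Unit Rank One

We now turn to the Main Theorem. This chapter uses Chapter 1 but not Chapter 2.

### 3.1 Two families of polynomials

Let $Q(x)=x^2+x+2$, so that
$$Q(0)=2,\qquad Q(-2)=4,\qquad Q(-3)=8,\qquad Q(1)=4.$$
Put
$$P_3(x)=x(x+3)(x-1),\qquad P_4(x)=x(x+2)(x+3)(x-1).$$
For $n\in\{3,4\}$ and an integer $a\ge4$ let
$$F_{n,a}(x)=P_n(x)+3\cdot2^aQ(x).$$
We always assume that $a\equiv2\pmod4$ if $n=3$, and that $a\equiv0\pmod4$ if $n=4$.

**Lemma 3.1.** *For large $a$ the polynomial $F_{3,a}$ defines a complex cubic field. The polynomial $F_{4,a}$ defines a primitive totally complex quartic field.*

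**Proof:** Modulo $5$ we have
$$F_{3,a}\equiv x^3+4x^2+4x+4,\qquad F_{4,a}\equiv(x+1)(x^3+3x^2+x+1).$$
Neither of the two cubic polynomials on the right has a root modulo $5$. In particular $F_{3,a}$ is irreducible. As $a\to\infty$, two of its roots tend to the non-real roots of $Q$. This proves the first claim.

For real $x$ we have
$$P_4(x)=(x^2+2x)(x^2+2x-3)\ge-\tfrac94,\qquad Q(x)\ge\tfrac74.$$
So $F_{4,a}$ has no real root, and hence no linear factor over $\mathbb Q$. Its factorisation modulo $5$ then shows that it is irreducible and that its Galois group contains a $3$-cycle. The group is therefore $A_4$ or $S_4$, and the field has no quadratic subfield. $\square$

### 3.2 The primes above 2 and 3

Let $\theta$ be a root of $F_{n,a}$ and let $K=\mathbb Q(\theta)$. For each root $z$ of $P_n$ we have
$$|\mathrm N(\theta-z)|=F_{n,a}(z)=3\cdot2^aQ(z),\tag{3.1}$$
which is $3$ times a power of $2$.

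**Lemma 3.2.** *The prime $2$ splits completely in $K$, into ideals $\mathfrak p_z$ indexed by the roots $z$ of $P_n$. There are exactly two primes $\mathfrak q,\mathfrak q'$ above $3$. If $n=3$, then $(3)=\mathfrak q^2\mathfrak q'$ and*
$$(\theta)=\mathfrak p_0^{a+1}\mathfrak q,\qquad(\theta+3)=\mathfrak p_{-3}^{a+1}\mathfrak p_1^2\,\mathfrak q,\qquad(\theta-1)=\mathfrak p_{-3}^2\mathfrak p_1^a\,\mathfrak q'.$$
*If $n=4$, then $(3)=\mathfrak q^2\mathfrak q'^2$ and*
$$\begin{aligned}(\theta)&=\mathfrak p_0^a\mathfrak p_{-2}\,\mathfrak q,&\qquad(\theta+2)&=\mathfrak p_0\mathfrak p_{-2}^{a+1}\,\mathfrak q',\\(\theta+3)&=\mathfrak p_{-3}^{a+1}\mathfrak p_1^2\,\mathfrak q,&(\theta-1)&=\mathfrak p_{-3}^2\mathfrak p_1^a\,\mathfrak q'.\end{aligned}$$

**Proof:** Let $v$ be the $2$-adic valuation. The derivatives of $P_n$ at its roots, and the valuations of (3.1), are as follows.

| $z$ | $0$ | $-2$ | $-3$ | $1$ |
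|---|---|---|---|---|
| $P_3'(z)$ | $-3$ | | $12$ | $4$ |
| $P_4'(z)$ | $-6$ | $6$ | $-12$ | $12$ |
| $v(3\cdot2^aQ(z))$ | $a+1$ | $a+2$ | $a+3$ | $a+2$ |

Since $a\ge4$, at each root $z$ of $P_n$ we have
$$v(F_{n,a}'(z))=v(P_n'(z))\le2,\qquad v(F_{n,a}(z))\ge5.$$
By Hensel's lemma $F_{n,a}$ has a root $\theta_z\in\mathbb Z_2$ with
$$v(\theta_z-z)=v(F_{n,a}(z))-v(P_n'(z))\ge a.$$
If $z'$ is another root of $P_n$, then $v(z-z')\le2$, and so $v(\theta_z-z')=v(z-z')$. In particular the $n$ roots $\theta_z$ are distinct. They define the primes $\mathfrak p_z$, and the valuations just computed are the stated exponents.

Modulo $3$ we have $F_{n,a}\equiv x^2(x-1)^{n-2}$, so every prime above $3$ contains $\theta$ or $\theta-1$. By (3.1) the norms of these two elements are divisible by $3$ exactly once. Hence there is one prime $\mathfrak q$ above $3$ containing $\theta$ and one prime $\mathfrak q'$ containing $\theta-1$, and both have norm $3$. Their local degrees are the multiplicities $2$ and $n-2$, which gives the factorisation of $(3)$.

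Finally, $\theta+3\in\mathfrak q$ and $\theta+2\in\mathfrak q'$. By (3.1) the primes above $3$ occur to the first power in each of the listed ideals, and no further prime occurs. $\square$

**Proposition 3.3.** *The classes of the prime ideals above $2$ and $3$ generate a group whose order divides $4$ if $n=3$, and divides $6$ if $n=4$.*

**Proof:** Write the class group additively. Let $x_z,y,y'$ be the classes of $\mathfrak p_z,\mathfrak q,\mathfrak q'$.

Let $n=3$. The factorisations of $(2)$ and $(3)$ give $x_0=-x_{-3}-x_1$ and $y'=-2y$. The group is therefore generated by $x_{-3},x_1,y$. The factorisations of $(\theta)$, $(\theta+3)$ and $(\theta-1)$ give three relations among these generators, with determinant
$$\det\begin{pmatrix}-a-1&-a-1&1\\a+1&2&1\\2&a&-2\end{pmatrix}=(a+1)(a+4)-(a+1)(2a+4)+(a^2+a-4)=-4.$$

Let $n=4$. The factorisations of $(2)$, $(\theta)$ and $(\theta+2)$ give
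$$x_1=-x_0-x_{-2}-x_{-3},\qquad y=-ax_0-x_{-2},\qquad y'=-x_0-(a+1)x_{-2}.$$
The group is therefore generated by $x_0,x_{-2},x_{-3}$. After substitution and a change of sign, the factorisations of $(\theta+3)$, $(\theta-1)$ and $(3)$ give three relations among these generators, with determinant
$$\det\begin{pmatrix}a+2&3&1-a\\a+1&2a+1&a-2\\2a+2&2a+4&0\end{pmatrix}=2(a-1)^2(a+1)-2(a-2)(a^2+a+1)=6.$$

In each case the group is a quotient of $\mathbb Z^3$ modulo the rows of the matrix, so its order divides the determinant. $\square$

### 3.3 Regulators of complex cubic and totally complex quartic fields

We can now prove Theorem 2 in an explicit form.

**Theorem 3.4** (Main Theorem). *Let $n\in\{3,4\}$ and let $K$ be generated by a root of $F_{n,a}$. As $a\to\infty$ in the residue class fixed in Section 3.1, we have $D_K\to\infty$ and*
$$R_K\gg(\log D_K)^{n+1},$$
*with an absolute implied constant. For large $a$ the field $K$ is complex cubic if $n=3$, and is totally complex quartic without a quadratic subfield if $n=4$.*

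**Proof:** The last statement is Lemma 3.1, and it shows that $K$ is primitive in both cases. By (3.1), Lemma 1.3 applies with $\omega=0$, $\omega'=1$ and $B=6$. Hence $D_K\to\infty$.

Let $S$ consist of $\mathfrak q$ and the primes $\mathfrak p_z$ with $z\ne0$. This set has $n$ elements, each of norm $2$ or $3$. It is admissible, since it omits $\mathfrak p_0$ and $\mathfrak q'$. By Proposition 3.3 we have $h_S\le6$. Proposition 1.2, with $r=1$ and $k=n$, now gives for all large $a$
$$R_K\ \ge\ \frac1{6(\log2)^{n-1}\log3}\left(\frac{\log(D_K/n^n)}{2(n^2-1)}\right)^{n+1}.$$
This proves the theorem. $\square$

## Bibliography

[1] B. Adam, Voronoï-algorithm expansion of two families with period length going to infinity. *Math. Comp.* 64 (1995), 1687–1704.

[2] S. Akhtari and J. D. Vaaler, Lower bounds for regulators of number fields in terms of their discriminants. arXiv:2112.15268.

[3] N. C. Ankeny, R. Brauer and S. Chowla, A note on the class-numbers of algebraic number fields. *Amer. J. Math.* 78 (1956), 51–61.

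[4] F. Halter-Koch, Reell-quadratische Zahlkörper mit großer Grundeinheit. *Abh. Math. Sem. Univ. Hamburg* 59 (1989), 171–181.

[5] S. Lang, Integral points on curves. *Publ. Math. IHÉS* 6 (1960), 27–43.

[6] K. Mahler, An inequality for the discriminant of a polynomial. *Michigan Math. J.* 11 (1964), 257–262.

[7] H. Osada, The Galois groups of the polynomials $X^n+aX^l+b$. *J. Number Theory* 25 (1987), 230–238.

[8] J. Park, Notes on quadratic integers and real quadratic number fields. arXiv:1208.5353.

[9] C. Reiter, Effective lower bounds on large fundamental units of real quadratic fields. *Osaka J. Math.* 22 (1985), 755–765.

[10] R. Remak, Über Größenbeziehungen zwischen Diskriminante und Regulator eines algebraischen Zahlkörpers. *Compositio Math.* 10 (1952), 245–285.

[11] E. S. Selmer, On the irreducibility of certain trinomials. *Math. Scand.* 4 (1956), 287–302.

[12] J. H. Silverman, An inequality relating the regulator and the discriminant of a number field. *J. Number Theory* 19 (1984), 437–442.

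[13] Y. Yamamoto, Real quadratic number fields with large fundamental units. *Osaka J. Math.* 8 (1971), 261–270.
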